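\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hn}{\mathbb H_n}
\newcommand{\LL}{\mathcal L}
\newcommand{\sL}{\sqrt{\mathcal L}}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bes}[3]{\dot B^{#1,#2}_{#3}(\LL)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Strichartz inequalities for the full Laplacian on the Heisenberg group:
a proof by the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Keywords:} wave equation, dispersive estimates, Poisson
kernel, Heisenberg group.

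\emph{Mathematics Subject Classification:} 22E25, 35B45, 35L05.}}

\begin{abstract}
We give a short proof, in the whole range of indices, of the dispersive and
Strichartz inequalities of Furioli, Melzi and Veneruso for the wave equation
with the full Laplacian on the Heisenberg group. The Poisson kernel at complex
time is written as an integral of elementary functions along an explicit curve,
and this integral is estimated in absolute value. Neither Laguerre functions nor
stationary phase are needed, and one computation covers all dimensions,
frequencies and times.
\end{abstract}

\section{Introduction}

Our purpose is to give a simpler proof of the Strichartz inequalities for the
Cauchy problem
\begin{equation}\label{cau}
\begin{cases}
\partial_t^2u+\LL u=f,\\
u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{cases}
\end{equation}
where $\LL$ is the full Laplacian on the Heisenberg group $\hn$, $n\ge1$, whose
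homogeneous dimension is $N=2n+2$. The operator $\LL$ and its Besov spaces
$\Bes\rho qr$ are defined in Sections \ref{not} and \ref{LP}. Bahouri, G\'erard
and Xu \cite{BGX} obtained such inequalities for the Kohn-Laplacian. Furioli,
Melzi and Veneruso \cite{FMV2} then treated $\LL$, and Liu and Song \cite{LS}
extended their results to H-type groups with centre of dimension greater than
one. Other dispersive equations for the sub-Laplacian are studied in
\cite{SY,ST}.

Duhamel's formula splits the solution of \eqref{cau} as $u=v+w$, with
\begin{equation}\label{vw}
v(t)=\cos(t\sL)u_0+\frac{\sin(t\sL)}{\sL}u_1,\qquad
w(t)=\int_0^t\frac{\sin((t-t')\sL)}{\sL}f(t')\,dt'.
\end{equation}
The following three statements are the main results of \cite{FMV2}. The first is
the dispersive inequality.

\begin{prop}\label{disp}
If $N-\frac32\le\rho\le N-\frac12$, then for all $u_0\in\Bes\rho11$,
$u_1\in\Bes{\rho-1}11$ and $t\ne0$,
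\[
\|v(t)\|_{L^\infty}\le C|t|^{-\frac12}
\bigl(\|u_0\|_{\Bes\rho11}+\|u_1\|_{\Bes{\rho-1}11}\bigr).
\]
\end{prop}

Below, $I$ is any interval containing $0$, $L^p_I(X)$ stands for $L^p(I,X)$, and
$p'$ is the exponent conjugate to $p$. The constants do not depend on $I$ or on
the data.

\begin{theo}\label{str}
For $i=1,2$ let $r_i\in[2,\infty]$ and $\theta_i=\frac12-\frac1{r_i}$. Assume
that
\begin{enumerate}[a)]
\item $\frac2{p_i}=\theta_i$ for $i=1,2$;
\item $1-(N-\frac12)\theta_1\le\rho_1\le1-(N-\frac32)\theta_1$;
\item $-(N-\frac12)\theta_2\le\rho_2\le-(N-\frac32)\theta_2$.
\end{enumerate}
Then
\begin{align*}
\|v\|_{L^{p_1}_\R(\Bes{\rho_1}2{r_1})}
+\|\partial_tv\|_{L^{p_1}_\R(\Bes{\rho_1-1}2{r_1})}
&\le C\bigl(\|u_0\|_{\Bes122}+\|u_1\|_{L^2}\bigr),\\
\|w\|_{L^{p_1}_I(\Bes{\rho_1}2{r_1})}
+\|\partial_tw\|_{L^{p_1}_I(\Bes{\rho_1-1}2{r_1})}
&\le C\|f\|_{L^{p_2'}_I(\Bes{-\rho_2}2{r_2'})}.
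\end{align*}
\end{theo}

\begin{coro}\label{leb}
If $0\le\frac2p\le\frac12-\frac1r$ and
$(N-1)(\frac12-\frac1r)\le1+\frac1p\le N(\frac12-\frac1r)$, then
\[
\|u\|_{L^p_I(L^r)}\le
C\bigl(\|u_0\|_{\Bes122}+\|u_1\|_{L^2}+\|f\|_{L^1_I(L^2)}\bigr).
\]
\end{coro}

The difficulty lies in the decay of one dyadic piece of the propagator. In
\cite{BGX,FMV2}, and again in \cite{SY,ST}, its kernel is expanded in Laguerre
functions, and an oscillatory integral is estimated for each term. For $\LL$ the
resulting series is delicate: when $n=1$, the high frequency argument of
\cite{FMV2} divides the indices into five sets. It also uses a bound for Laguerre
functions which fails in that dimension (see Section \ref{about}).

We estimate instead the kernel of $e^{-(\eps+it)\sL}$, in which the damping
$\eps$ replaces the frequency cut-off. Subordination to the heat semigroup gives
this kernel in closed form, as an integral in one variable. Along a suitable
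curve the absolute value of the integrand already yields the required bound
(Proposition \ref{key}). Apart from the formula for the heat kernel, we quote
only general facts: two standard properties of spectral multipliers and the
abstract Strichartz theorem.

Reaching the wave equation by analytic continuation of the Poisson kernel is an
old idea. For the Kohn-Laplacian it is in Taylor's book \cite[Chapter 1]{Ta}, and
explicit wave kernels are given in \cite{Na,GHK}. The Poisson semigroup at
complex time was estimated on symmetric spaces in \cite{CGM}. Contour shifts in
the heat kernel formula go back to Gaveau \cite{Ga}, and Bahouri and Gallagher
\cite{BG} continued that formula analytically to obtain local dispersion for the
Schr\"odinger equation. What we have not found elsewhere is the curve
\eqref{curve} and the estimate along it. The deduction of the Strichartz
inequalities in Section \ref{strsec} is the usual one \cite{GV,KT}.

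\section{Notation and preliminaries}\label{not}

The group $\hn$ is $\C^n\times\R$ with Lebesgue measure and the product
\[
(z,s)(z',s')=(z+z',\,s+s'+2\im(z\cdot\overline{z'})).
\]
With $z_k=x_k+iy_k$, put $X_k=\partial_{x_k}+2y_k\partial_s$,
$Y_k=\partial_{y_k}-2x_k\partial_s$ and $S=\partial_s$. The Kohn-Laplacian and
the full Laplacian are
\[
\Delta=-\sum_{k=1}^n(X_k^2+Y_k^2),\qquad \LL=\Delta-S^2 .
\]
Both are non-negative and self-adjoint on $L^2=L^2(\hn)$. An operator has kernel
$K$ if it is given by the group convolution $g\mapsto g*K$. We write $\|\cdot\|_r$
for the norm of $L^r(\hn)$ and $\|\cdot\|_{q\to r}$ for operator norms. The letter
$C$ denotes constants depending at most on $n$, on the exponents and on the
cut-off functions. Complex powers are principal values.

For $\nu>0$ the kernel of $e^{-\nu\LL}$ is
\begin{equation}\label{heat}
p_\nu(z,s)=\frac1{2\pi^{n+1}}\int_\R
\Bigl(\frac\lambda{\sinh4\nu\lambda}\Bigr)^n
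e^{-\nu\lambda^2-i\lambda s-|z|^2\lambda\coth4\nu\lambda}\,d\lambda .
\end{equation}
Indeed, without the factor $e^{-\nu\lambda^2}$ this is the formula of Gaveau
\cite{Ga} and Hulanicki \cite{Hu} for $e^{-\nu\Delta}$ (see \cite{BG} for our
normalization), and $e^{-\nu\LL}=e^{\nu S^2}e^{-\nu\Delta}$ because $S$ is
central. We combine \eqref{heat} with the subordination formula
\begin{equation}\label{sub}
e^{-\tau\sL}=\frac\tau{2\sqrt\pi}\int_0^\infty
e^{-\tau^2/4\nu}\,e^{-\nu\LL}\,\nu^{-3/2}\,d\nu,\qquad\tau>0.
\end{equation}
Finally, if $\alpha=\re\zeta>0$, then
\begin{equation}\label{hyp}
|\sinh\zeta|\ge\sinh\alpha,\qquad|\cosh\zeta|\le\cosh\alpha,\qquad
\re\coth\zeta=\frac{\sinh\alpha\cosh\alpha}{|\sinh\zeta|^2}>0 .
\end{equation}

\section{Littlewood--Paley decompositions and Besov spaces}\label{LP}

Fix a smooth function $R\ge0$, supported in $[\frac14,4]$, with
$\sum_{j\in\Z}R(2^{-2j}\xi)=1$ for $\xi>0$. Set $\Delta_j=R(2^{-2j}\LL)$ and
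$\widetilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, so that
$\Delta_j=\widetilde\Delta_j\Delta_j$. The space $\Bes\rho qr$ consists of the
tempered distributions $g$ such that $g=\sum_j\Delta_jg$ in $\Sch'(\hn)$ and
\[
\|g\|_{\Bes\rho qr}=
\bigl\|\{2^{j\rho}\|\Delta_jg\|_r\}_{j\in\Z}\bigr\|_{\ell^q}<\infty .
\]

We need two standard facts from the multiplier theory of sub-Laplacians on groups
of polynomial growth \cite{A,FMV1}. First, if $m\in C_c^\infty(0,\infty)$, the
kernels of $m(2^{-2j}\LL)$, $j\in\Z$, are Schwartz functions with uniformly
bounded $L^1$ norms \cite[Proposition 6 and Corollary 7]{FMV1}. Applied to
$\LL^{k/2}e^{c2^{-j}\sL}\widetilde\Delta_j$, with $k,c\in\R$ fixed, this gives
\begin{equation}\label{mult}
\|\LL^{k/2}e^{c2^{-j}\sL}\Delta_jg\|_r\le C2^{jk}\|\Delta_jg\|_r,
\qquad 1\le r\le\infty,\ j\in\Z .
\end{equation}
The second fact, used only for Corollary \ref{leb}, is the Littlewood--Paley
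inequality: if $g=\sum_j\Delta_jg$ in $\Sch'(\hn)$, then
\begin{equation}\label{lp}
\|g\|_r\le C\Bigl(\sum_{j\in\Z}\|\Delta_jg\|_r^2\Bigr)^{1/2},
\qquad2\le r<\infty .
\end{equation}

All our data belong to spaces with $r\le2$, so their dyadic blocks are in $L^2$.
We denote by $v_j$ and $w_j$ the functions \eqref{vw} with data $\Delta_ju_0$,
$\Delta_ju_1$, $\Delta_jf$. As usual, $v$ and $w$ mean $\sum_jv_j$ and
$\sum_jw_j$; the convergence of these series will follow from the estimates.

\section{Dispersive estimates}\label{dispsec}

We prepare the main estimate with two lemmas. For $a\ge0$ and $\sigma\in\R$ let
\[
E=\zeta+\frac{4\tau^2}\zeta+i\sigma+a\coth\zeta .
\]
Fix $\eps>0$. We shall integrate along the curve
\begin{equation}\label{curve}
\zeta=\zeta(x)=2x\tau+(1+i)\delta,\qquad
\delta=\delta(x)=\frac{\eps x}{1-x^2},\qquad0<x<1 .
\end{equation}
Substituting $2\tau=(\zeta-(1+i)\delta)/x$ in $4\tau^2/\zeta$, we find that on
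this curve
\begin{equation}\label{E}
E=2\Bigl(x+\frac1x\Bigr)\tau-(1+i)\frac\eps x+B+i\sigma+a\coth\zeta,
\qquad B=\frac{2i\delta^2}{x^2\zeta}.
\end{equation}
Note that $\re B=|B|\im\zeta/|\zeta|$.

The curve is chosen for the following reason. The decay in $t=\im\tau$ will come
from the variation of $(x+\frac1x)t$, which is stationary at $x=1$. By bending
the ray $2x\tau$ to the right we make $1/\sinh\zeta$ small at that point, at
least as small as the derivative of $x+\frac1x$.

\begin{lem}\label{poisson}
Let $\Omega=\{\tau\in\C:\re\tau>\eps/2,\ \im\tau>-\eps/2\}$. For $\tau\in\Omega$
the operator $e^{-\tau\sL}$ acts on $L^1\cap L^2$ by the kernel
\begin{equation}\label{P}
P_\tau(z,s)=c_n\,\tau\sum_{\pm}\int_0^1
\frac{\zeta'(x)\,dx}{\zeta^{3/2}(\sinh\zeta)^nE^{n+3/2}},
\qquad a=4|z|^2,\quad\sigma=\pm4s,
\end{equation}
where $c_n$ depends only on $n$.
\end{lem}

\begin{proof}
Suppose first that $\tau>\eps/2$ is real. Insert \eqref{heat} into \eqref{sub}
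and put $\lambda=\pm\zeta/4\nu$ with $\zeta>0$. The kernel of $e^{-\tau\sL}$
becomes a constant times
\[
\tau\sum_\pm\int_0^\infty\!\!\int_0^\infty
\Bigl(\frac\zeta{\sinh\zeta}\Bigr)^ne^{-\zeta E/16\nu}\,
\frac{d\nu}{\nu^{n+5/2}}\,d\zeta
=16^{n+3/2}\,\Gamma(n+\tfrac32)\,\tau\sum_\pm\int_0^\infty
\frac{d\zeta}{\zeta^{3/2}(\sinh\zeta)^nE^{n+3/2}} .
\]
The double integral converges absolutely, since
$\re(\zeta E)\ge\zeta^2+4\tau^2$. For $\re\zeta>0$ we have
$\re E\ge4\tau^2\re(1/\zeta)>0$. Hence the last integrand is holomorphic there,
and in the sector $0\le\arg\zeta\le\pi/4$ it is bounded near $0$ and decays
exponentially at infinity. The curve \eqref{curve} joins $0$ to $\infty$ in this
sector, so Cauchy's theorem gives \eqref{P}.

For any $\tau\in\Omega$ we have $\re\zeta\ge\delta$ and $\im\zeta>0$ on the curve.
Thus $\re E\ge(2\re\tau-\eps)/x$ by \eqref{E}. For $\tau$ in a compact subset of
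$\Omega$, the integrand in \eqref{P} is therefore
\[
O\bigl((1+\delta')\,x^{n+3/2}\,\delta^{-3/2}(\sinh\delta)^{-n}\bigr)=O(1),
\]
uniformly in $x,z,s$. So, for $g_1,g_2\in L^1\cap L^2$, the function
$\langle g_1*P_\tau,g_2\rangle$ is holomorphic in $\Omega$. The same is true of
$\langle e^{-\tau\sL}g_1,g_2\rangle$ by the spectral theorem. The two functions
agree for real $\tau$, hence on all of $\Omega$.
\end{proof}

\begin{lem}\label{calc}
Let $H>0$ be a $C^1$ function on $(0,\infty)$ with $0\le yH'(y)\le\frac12H(y)$.
Then
\[
\int_0^\infty\frac{H(y)^{1/2}\,dy}{(H(y)+|y-y_0|)^{3/2}}\le8,\qquad y_0\in\R .
\]
\end{lem}

\begin{proof}
Replacing a negative $y_0$ by $0$ increases the integral, so let $y_0\ge0$. The
function $\xi=(y-y_0)/H$ satisfies $H\xi'=1-(y-y_0)H'/H\ge\frac12$. The integrand
equals $H^{-1}(1+|\xi|)^{-3/2}$, so the integral is at most
$2\int_\R(1+|\xi|)^{-3/2}d\xi=8$.
\end{proof}

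\begin{prop}\label{key}
There is a constant $C$, depending only on $n$, such that for all
$\tau=\eps+it$ with $\eps>0$ and $t\in\R$,
\[
\|e^{-\tau\sL}\|_{1\to\infty}\le
\frac C{|\tau|^{1/2}\,\eps^{N-3/2}\,(1+\eps)} .
\]
\end{prop}

\begin{proof}
Taking adjoints, we may assume $t\ge0$. By Lemma \ref{poisson} it suffices to
bound, uniformly in $a\ge0$ and $\sigma\in\R$,
\[
J=\int_0^1\frac{|\tau|\,|\zeta'|\,dx}{|\zeta|^{3/2}|\sinh\zeta|^n|E|^{n+3/2}} .
\]
Put
\[
\alpha=\re\zeta,\qquad q=\frac{\cosh\alpha}{|\sinh\zeta|},\qquad
\eta=2|\tau|\Bigl(x+\frac1x\Bigr)+\sigma .
\]
Since $\eps x\le\delta$, we have $\delta\le\alpha\le3\delta\le3\im\zeta$, and so
$\re B\ge|B|/4$. Taking the real part of \eqref{E} and using \eqref{hyp}, we get
\begin{equation}\label{real}
|E|\ge\frac\eps x+\frac{|B|}4+aq^2\tanh\alpha .
\end{equation}
Since $\bigl|\tau-i|\tau|\bigr|\le2\eps$, \eqref{E} also gives
$|E-i\eta|\le10\eps/x+|B|+aq$. Hence, by \eqref{real},
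\begin{equation}\label{imag}
|\eta|\le11|E|+aq .
\end{equation}

\emph{Step 1: passing to the variable $\eta$.} We have $|\zeta|\ge2x|\tau|$,
because $\tau$ and $1+i$ lie in the same quadrant. Moreover
$0<\delta'\le2\delta^2/(\eps x^2)=|B||\zeta|/\eps$. Therefore \eqref{real} yields
\[
|\zeta'|\le\frac{|\zeta|}\eps\Bigl(\frac\eps x+\sqrt2\,|B|\Bigr)
\le\frac{6|\zeta||E|}\eps,\qquad
|\sinh\zeta|\,|E|\ge\delta\,\frac\eps x\ge\eps^2 .
\]
We use the first inequality once and the second $n-1$ times. As
$|\zeta|\ge2x|\tau|$ and $|\eta'|=2|\tau|\eps/(x\delta)$, we obtain
\begin{equation}\label{J}
J\le\frac C{|\tau|^{1/2}\eps^{2n}}\int_0^1
\frac{x^{1/2}\,\delta}{|\sinh\zeta|\,|E|^{3/2}}\,|\eta'|\,dx .
\end{equation}

\emph{Step 2: a pointwise bound.} Let $F=(1+\delta)|E|$ and $h=\eps(1+\eps)$. We
have $(1+\eps)x\le1+\delta$ and $q\le\coth\alpha\le(1+\delta)/\delta$. With
\eqref{real}, these inequalities give
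\begin{equation}\label{three}
h\le F,\qquad a\delta q^2\le F,\qquad\delta q\le1+\delta .
\end{equation}
Define
\[
\Phi=F+\sqrt{aF/\delta},\qquad H=h+\sqrt{ah/\delta}.
\]
The first inequality in \eqref{three} shows that $H\le\Phi\le HF/h$. The second,
with \eqref{imag}, shows that $|\eta|\le11\Phi$. The last two show that
$\delta q\,\Phi\le(2+\delta)F$. Consequently
\[
\frac{\delta q}{F^{3/2}}\le\frac{2+\delta}{\Phi F^{1/2}}
\le\frac{(2+\delta)H^{1/2}}{h^{1/2}\Phi^{3/2}}
\le\frac{C(1+\delta)H^{1/2}}{h^{1/2}(H+|\eta|)^{3/2}} .
\]
Using again $x\le(1+\delta)/(1+\eps)$, and $(1+\delta)^3\le C\cosh\alpha$, we
conclude that
\begin{equation}\label{point}
\frac{x^{1/2}\,\delta}{|\sinh\zeta|\,|E|^{3/2}}
=\frac{x^{1/2}(1+\delta)^{3/2}}{\cosh\alpha}\cdot\frac{\delta q}{F^{3/2}}
\le\frac C{\eps^{1/2}(1+\eps)}\cdot\frac{H^{1/2}}{(H+|\eta|)^{3/2}} .
\end{equation}

\emph{Step 3: integration.} The variable $y=2|\tau|(x+\frac1x-2)$ runs
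monotonically over $(0,\infty)$, and $\eta=y-y_0$ for a constant $y_0$. Since
\[
\frac1\delta=\frac1\eps\Bigl(\frac1x-x\Bigr)
=\frac{\sqrt{y(y+8|\tau|)}}{2\eps|\tau|},
\]
we have $H=h+b\,(y(y+8|\tau|))^{1/4}$ with a constant $b\ge0$. This function
satisfies the hypothesis of Lemma \ref{calc}. So \eqref{J} and \eqref{point} give
$J\le C|\tau|^{-1/2}\eps^{-2n-1/2}(1+\eps)^{-1}$, and $2n+\frac12=N-\frac32$.
\end{proof}

To state the dyadic consequences, let
\[
V_j=\min\{2^{(N-1)j},2^{Nj}\},\qquad A_j=2^{-j/2}V_j .
\]
Observe that
\begin{equation}\label{Aj}
A_j\le2^{j\rho}\qquad\text{for all $j\in\Z$ and }
\rho\in[N-\tfrac32,N-\tfrac12].
\end{equation}

\begin{coro}
For $j\in\Z$, $t\ne0$ and $1\le r_1\le r\le\infty$,
\begin{align}
\|e^{-(2^{-j}+it)\sL}\|_{1\to\infty}&\le CA_j|t|^{-1/2},\label{dyad}\\
\|\Delta_jg\|_r&\le CV_j^{1/r_1-1/r}\|\Delta_jg\|_{r_1}.\label{bern}
\end{align}
\end{coro}

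\begin{proof}
Take $\eps=2^{-j}$ in Proposition \ref{key}. This gives \eqref{dyad} and, at
$t=0$, the bound $\|e^{-2^{-j}\sL}\|_{1\to\infty}\le CV_j$. The operators
$e^{2^{-j}\sL}\widetilde\Delta_j$ are uniformly bounded on $L^1$, so the kernel of
$\widetilde\Delta_j$ is bounded by $CV_j$. Its $L^1$ norm is at most $C$, and
\eqref{bern} follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disp}]
For $k=0,-1$ write
\begin{equation}\label{fact}
e^{-it\sL}\LL^{k/2}\Delta_jg
=e^{-(2^{-j}+it)\sL}\bigl(\LL^{k/2}e^{2^{-j}\sL}\Delta_jg\bigr).
\end{equation}
Apply \eqref{dyad} and \eqref{mult} at the times $t$ and $-t$. By \eqref{vw},
\[
\|v_j(t)\|_\infty\le CA_j|t|^{-1/2}
\bigl(\|\Delta_ju_0\|_1+2^{-j}\|\Delta_ju_1\|_1\bigr).
\]
By \eqref{Aj} the series $\sum_jv_j(t)$ converges absolutely in $L^\infty$, with
the asserted bound.
\end{proof}

\section{Strichartz inequalities}\label{strsec}

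We use the following case of \cite[Theorem 1.2]{KT}. Let $U(t)$, $t\in\R$, be
contractions on $L^2$ with $\|U(t)U(t')^*\|_{1\to\infty}\le K|t-t'|^{-1/2}$. If
$p_i,r_i,\theta_i$ are as in Theorem \ref{str}, then
\begin{equation}\label{kt}
\begin{aligned}
\|U(t)g\|_{L^{p_1}_\R(L^{r_1})}&\le CK^{\theta_1}\|g\|_2,\\
\Bigl\|\int_{t'<t}U(t)U(t')^*G(t')\,dt'\Bigr\|_{L^{p_1}_\R(L^{r_1})}
&\le CK^{\theta_1+\theta_2}\|G\|_{L^{p_2'}_\R(L^{r_2'})},
\end{aligned}
\end{equation}
where $C$ depends only on the exponents. The powers of $K$ are obtained from the
case $K=1$ by multiplying the underlying measure by $K$. For the decay rate
$\frac12$ there is no forbidden endpoint, so $r_i=\infty$ is allowed. Cutting off
$G$ and reversing time, we may replace $\int_{t'<t}$ by $\int_0^t$ and $\R$ by $I$.

\begin{proof}[Proof of Theorem \ref{str}]
Take $U(t)=e^{-(2^{-j-1}\pm it)\sL}$. By \eqref{dyad}, the inequalities
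\eqref{kt} hold with $K=CA_j$. We remove the damping as in \eqref{fact}, using
\eqref{mult} with $c=\frac12$ for the first inequality and $c=1$ for the second.
In view of \eqref{vw}, this gives
\begin{align}
2^j\|v_j\|_{L^{p_1}_\R(L^{r_1})}+\|\partial_tv_j\|_{L^{p_1}_\R(L^{r_1})}
&\le CA_j^{\theta_1}\bigl(2^j\|\Delta_ju_0\|_2+\|\Delta_ju_1\|_2\bigr),
\label{vj}\\
2^j\|w_j\|_{L^{p_1}_I(L^{r_1})}+\|\partial_tw_j\|_{L^{p_1}_I(L^{r_1})}
&\le CA_j^{\theta_1+\theta_2}\|\Delta_jf\|_{L^{p_2'}_I(L^{r_2'})}.\label{wj}
\end{align}
By \eqref{Aj}, hypotheses b) and c) imply $A_j^{\theta_1}\le2^{j(1-\rho_1)}$ and
$A_j^{\theta_2}\le2^{-j\rho_2}$. Multiply \eqref{vj} and \eqref{wj} by
$2^{j(\rho_1-1)}$ and take $\ell^2$ norms in $j$. Since $p_2'\le2\le p_1$,
Minkowski's inequality moves the $\ell^2$ norm inside the time norm on both sides.
Together with $\sum_j\|\Delta_ju_1\|_2^2\le\|u_1\|_2^2$, this gives the two
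estimates.

It remains to check that $\sum_jv_j$ converges in $\Sch'(\hn)$ and has the $v_j$
as its blocks. We have $\rho_1<N/r_1$ by b), because
$1+\frac32\theta_1<2\le\frac N2$. For $j<0$, \eqref{bern} shows that the norm of
$v_j$ in $L^{p_1}_\R(L^\infty)$ is $O(2^{j(N/r_1-\rho_1)})$, which is summable. For
$j\ge0$ and $\phi\in\Sch(\hn)$, \eqref{mult} shows that
$\langle v_j,\phi\rangle=\langle\LL^{-k}v_j,\LL^k\phi\rangle$ is
$O(2^{-j(2k+\rho_1)})$ in $L^{p_1}(\R)$ for every positive integer $k$. Thus the
series converges, and $\Delta_lv=v_l$ because $\Delta_lv_j=\Delta_jv_l$. The same
argument applies to $\partial_tv$, $w$ and $\partial_tw$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{leb}]
Define $r_1\in[2,r]$ by $\frac2p=\frac12-\frac1{r_1}$, and let
\[
d_j=2^j\|\Delta_ju_0\|_2+\|\Delta_ju_1\|_2+\|\Delta_jf\|_{L^1_I(L^2)} .
\]
By \eqref{bern}, and by \eqref{vj} and \eqref{wj} with $p_1=p$ and $r_2=2$,
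\[
\|\Delta_ju\|_{L^p_I(L^r)}\le CV_j^{1/r_1-1/r}\,2^{-j}A_j^{2/p}\,d_j
=C\,2^{-j(1+1/p)}\,V_j^{1/2-1/r}\,d_j .
\]
By hypothesis, $1+\frac1p=\beta(\frac12-\frac1r)$ for some $\beta\in[N-1,N]$. Since
$V_j\le2^{j\beta}$, the right-hand side is at most $Cd_j$. Moreover $r<\infty$,
because $1+\frac1p\le\frac54<\frac\beta2$. We conclude by \eqref{lp} and
Minkowski's inequality.
\end{proof}

\section{About the case $n=1$}\label{about}

Nothing in this section is needed for the proofs above. Let
$\ell_m(\xi)=L_m^{(n-1)}(\xi)e^{-\xi/2}$, where $L_m^{(n-1)}$ is the Laguerre
polynomial. The argument of \cite{FMV2} (we refer to Lemma 9 of the arXiv version)
controls the amplitudes of its oscillatory integrals through the bound
\begin{equation}\label{lag}
|\xi\,\ell_m'(\xi)|\le C(m+1)^{n-1},\qquad\xi\ge0,\ m\ge0 .
\end{equation}
For $n=1$ this bound is false. Indeed, $\ell_m(y/m)$ then tends to the Bessel
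function $J_0(2\sqrt y)$ as $m\to\infty$, locally uniformly for $y\in\C$
\cite[Theorem 8.1.3]{Sz}. The derivatives converge as well, so
\[
\frac ym\,\ell_m'\Bigl(\frac ym\Bigr)\longrightarrow-\sqrt y\,J_1(2\sqrt y).
\]
The limit is unbounded on $(0,\infty)$, since it oscillates with amplitude of order
$y^{1/4}$. Thus for $n=1$ the Laguerre approach needs a further argument. The
statements of \cite{FMV2} recalled in the introduction are not affected, as the
proof given here covers $n=1$.

\medskip
\noindent\textbf{Final remarks.} In the proof of Proposition \ref{key} the dimension
enters only through the $n-1$ uses of $|\sinh\zeta||E|\ge\eps^2$, so the computation
for every $n$ reduces to the one for $n=1$. For the optimality of the rate
$|t|^{-1/2}$, and for necessary conditions on $\rho$, we refer to
\cite[Section 6]{FMV2}.

\end{document}
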